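# Products of arbitrary ring morphisms with finitely many subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picavet and Picavet-L'Hermitte determined when a finite product of injective ring morphisms has finitely many subalgebras. We solve this problem for arbitrary morphisms, by a criterion on Zariski tangent spaces. For integral algebras with infinite residue fields we also determine the lattice of subalgebras. When there is no residue field extension, we count the subalgebras and list all lattices that occur. As an application, we classify the curve singularities with finitely many partial normalizations.

## 1. Introduction

Rings are commutative and unital, and need not be Noetherian. For an $R$-algebra $S$, let $[R,S]$ be the lattice of $R$-subalgebras. We say that $S$, or the morphism $R\to S$, has **FIP** if $[R,S]$ is finite. In expressions such as $S/R$ and $R+X$, the letter $R$ denotes the image of $R$. We write $\ell$ for length over $R$, and $\beta_n$ for the $n$th Bell number.

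### 1.1. Previously known results

The main theorem of [PP1, Theorems 2.17 and 4.3] concerns $n\ge2$ *injective* FIP morphisms $R\subseteq S_j$. Let $\Sigma_j$ be the seminormalization of $R$ in $S_j$. The theorem says that $R\subseteq\prod S_j$ has FIP if and only if $R$ has finitely many ideals and the following hold at each maximal ideal $P$ with infinite residue field.

- At most one $(\Sigma_j)_P$ differs from $R_P$.
- If $R_P$ is not a field, then $n=2$, and any $(\Sigma_j)_P\ne R_P$ is *special*. This means that the extension is minimal and that the maximal ideals $\mathfrak a\subset\mathfrak b$ satisfy $\mathfrak b^2=\mathfrak a$ and $\mathfrak a\mathfrak b=0$.

Among non-injective morphisms, [PP1, §3] treats the surjections $R\to R/I_j$. It gives a criterion involving a filtration of $\prod R/I_j$ (Proposition 3.6), and then asks what conditions on the quotients are needed for FIP. Explicit answers are obtained there for $n=2$, and for local rings that are principal or have square-zero maximal ideal.

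General FIP tests are due to Dobbs, Picavet and Picavet-L'Hermitte [DPP, Theorem 5.18], and were later refined by Kosters [K, Theorem 1.6]. For a product, these tests impose conditions on auxiliary subrings and modules of the whole product. They do not describe which families of factors are admissible. As for counting, $|[k,k^n]|=\beta_n$ for a field $k$ [PP1, Proposition 2.1], and the cardinality of integral FIP extensions is studied further in [PP3, §7].

### 1.2. New results

Let $f_j:R\to S_j$, $1\le j\le n$, be arbitrary ring morphisms. Put
$$I_j=\ker f_j,\qquad J_j=\bigcap_{i\ne j}I_i .$$
For a maximal ideal $P$ with residue field $k$, let $\Theta_j$ be the tangent space of $\operatorname{Spec}R/I_j$ at $P$:
$$\Theta_j=\{v\in\operatorname{Hom}_R(P,k):v(I_j)=0\}\quad\text{if } I_j\subseteq P,$$
and $\Theta_j=0$ otherwise. The space of linear relations among these tangent spaces is
$$\Lambda(P)=\Big\{(v_1,\dots,v_n)\in\bigoplus_j\Theta_j:\ \sum_j v_j=0\Big\}.$$

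Put $A_j=(R/I_j)_P$. We call $f_j$ *seminormal at $P$* if every $b\in(S_j)_P$ with $b^2,b^3\in A_j$ lies in $A_j$.

Suppose that $f_j$ has FIP and is not seminormal at $P$, and that $k$ is infinite. Then $(S_j)_P$ contains a unique local subalgebra $(B_j,\mathfrak b_j)$ with residue field $k$ and $\ell(B_j/A_j)=1$; see §2. It satisfies $\mathfrak b_j^2\subseteq PA_j$, so elements of $\Theta_j$ can be evaluated on $\mathfrak b_j^2$.

**Theorem A.** *The morphism $R\to\prod_jS_j$ has FIP if and only if every $f_j$ has FIP, every $R/(I_j+J_j)$ is Artinian (possibly zero), and the following hold at each maximal ideal $P$ with infinite residue field.*

- **(a)** *$\dim\Lambda(P)\le1$.*
- **(b)** *At most one $f_j$ is not seminormal at $P$.*
- **(c)** *If $f_j$ is not seminormal at $P$, then $v_j(\mathfrak b_j^2)\ne0$ for every nonzero $(v_1,\dots,v_n)\in\Lambda(P)$.*

The main theorem of [PP1] is the case $I_1=\dots=I_n=0$, as we check in §5. Taking all $f_j$ surjective answers the question of [PP1, §3] for every ring and every $n$.

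**Corollary B.** *The morphism $R\to\prod_jR/I_j$ has FIP if and only if every $R/(I_j+J_j)$ is Artinian and $\dim\Lambda(P)\le1$ at every maximal ideal $P$ with infinite residue field.*

Next we find all the subalgebras. The lattice of an integral FIP algebra is the product of the lattices of its localizations. Over a local base, dividing by a large power of the Jacobson radical preserves the lattice and makes the algebra a product of local rings (§2). The next theorem therefore covers all integral FIP algebras with infinite residue fields.

**Theorem C.** *Let $(R,\mathfrak m,k)$ be local with $k$ infinite. Let $S=\prod_{j=1}^nS_j$ be an integral FIP algebra with local factors $(S_j,N_j,k_j)$. Regard $N_j$ as an ideal of $S$, and put*
$$h_j=\ell\big((R+N_j)/R\big),\qquad g=\max_j h_j .$$
*For $0\le i\le g$, let $E_i\subseteq\prod k_j$ consist of the tuples whose coordinates with $h_j>i$ all equal one element of $k$. Then*
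$$[R,S]\cong\{(i,E):0\le i\le g,\ E\in[k,E_i]\},$$
*ordered componentwise. In particular, if all $k_j=k$ and $d_i=\#\{j:h_j>i\}$, then*
$$|[R,S]|=\beta_n+\sum_{i=0}^{g-1}\beta_{\,n+1-d_i}.$$

When all $k_j=k$, the lattice thus depends only on the sequence $(h_j)$. We determine exactly which sequences occur.

**Theorem D.** *In Theorem C, assume that all $k_j=k$. Arrange $h_1\ge\dots\ge h_n$, and put $h_j=0$ for $j>n$. Then $h_3\le1$, and*
$$h_2\le1,\qquad\text{or}\qquad h_2=h_1,\qquad\text{or}\qquad(h_1,h_2)=(3,2).$$
*Every such sequence occurs, for every infinite field $k$.*

Finally, the general tests of [DPP] and [K] reduce to a single condition for subintegral algebras of colength at least five. Recall that a module is *uniserial* if its submodules form a chain.

**Theorem E.** *Let $R\subseteq T$ be local rings with the same infinite residue field, and suppose $5\le\ell(T/R)<\infty$. Then $T$ has FIP if and only if $T/R$ is a uniserial $R$-module. The bound $5$ is sharp.*

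The application to curves is in §7.

### 1.3. Results used

Besides standard commutative algebra, the proofs use two published results.

- **(F1)** [DPP, Theorem 3.13]. Let $\overline R$ be the integral closure of $R$ in $S$. Then $R\to S$ has FIP if and only if both $R\to\overline R$ and $\overline R\subseteq S$ have FIP.
- **(F2)** [DPP, Theorem 4.2]. If $R\to S$ is integral and has FIP, then $\ell(S/R)<\infty$.

## 2. Preliminaries

If $\ell(S/R)<\infty$, then
$$[R,S]\cong\prod_{P\in\operatorname{Supp}(S/R)}[R_P,S_P].\tag{1}$$
Indeed, each submodule of $S/R$ is the direct sum of its finitely many nonzero localizations, and closure under multiplication can be checked locally.

Now let $(R,\mathfrak m,k)$ be local, with $k$ arbitrary. Let $S\ne0$ satisfy $\ell(S/R)<\infty$, and let $N$ be its Jacobson radical. Since $S$ is module-finite, $\mathfrak mS\subseteq N$, and $S/N$ is a finite product of finite field extensions of $k$.

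Some power of $N$ lies in $\mathfrak mS$, and some power of $\mathfrak m$ kills $S/R$. Hence $N^r\subseteq R$ for large $r$. For such $r$ we have $[R,S]\cong[R,S/N^r]$, and $S/N^r$ is a product of local rings.

We call an $R$-algebra $T$ **subintegral** if it is local with residue field $k$ and $\ell(T/R)<\infty$. Thus $R+N$ is the largest subintegral subalgebra of $S$. Moreover,
$$R\to S\text{ is seminormal}\iff N\subseteq R.\tag{2}$$
To see this, suppose $N\subseteq R$ and $b^2,b^3\in R$. The image of $b$ in the reduced ring $S/N$ has its square and cube in $k$, so it lies in $k$. Hence $b\in R$. Conversely, if $N\not\subseteq R$, take the largest $r$ with $N^r\not\subseteq R$. Any $b\in N^r\setminus R$ then has $b^2,b^3\in R$.

We also use the following fact about $R$-submodules $Y\subseteq X$ of an algebra, both closed under multiplication:
$$X=Y+X^2\ \Longrightarrow\ X=Y+X^r\quad\text{for all }r\ge1.\tag{3}$$
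It follows by induction from $X^r=(Y+X^2)^r\subseteq Y+X^{r+1}$.

Every subalgebra $U$ of a subintegral algebra is subintegral. Write $\mathfrak n_U$ for its maximal ideal, so that $U=R+\mathfrak n_U$, and put
$$D(U)=\operatorname{Hom}_k\big(\mathfrak n_U/(\mathfrak n_U^2+\mathfrak m),\,k\big).$$
Call $T$ **chained** if $[R,T]$ is a chain. The next lemma is essentially known; see [FO] and [PP1, Proposition 1.6].

**Lemma 1.** *Let $T$ be subintegral.*

1. *If $V\subsetneq U$ in $[R,T]$, then $\mathfrak n_V+\mathfrak n_U^2\ne\mathfrak n_U$.*
2. *The maximal proper subalgebras of $U$ are the algebras $R+\ker\lambda$ with $0\ne\lambda\in D(U)$. They correspond bijectively to the lines in $D(U)$. Each has colength one in $U$ and contains $\mathfrak n_U^2$.*
3. *$T$ is chained if and only if $\dim D(U)\le1$ for all $U\in[R,T]$. If $k$ is infinite, this is equivalent to FIP.*

*Proof.* If equality held in part 1, then (3) and $\mathfrak n_U^r\subseteq R$ would give $U=V$. So every proper subalgebra of $U$ lies in some $R+\ker\lambda$. Each $R+\ker\lambda$ is a subalgebra of colength one with maximal ideal $\ker\lambda$. This proves part 2.

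A lattice of finite length is a chain exactly when each element covers at most one element, and it is then finite. If $k$ is infinite and $\dim D(U)\ge2$, then $U$ has infinitely many maximal subalgebras. This proves part 3. ∎

This justifies the definition of $B_j$ in §1.2. Apply (F2) and (2) to the integral closure of $A_j$ in $(S_j)_P$. Its largest subintegral subalgebra is chained and differs from $A_j$, and $B_j$ is the successor of $A_j$ in that chain.

## 3. The lattice of subalgebras

The following proof lets a subalgebra act on a one-dimensional subquotient, a device also used in [K, §4].

**Proposition 2.** *Let $(R,\mathfrak m,k)$ be local, with $k$ arbitrary. Let $S=\prod S_j$ have local factors $(S_j,N_j,k_j)$, with $\ell(S/R)<\infty$. Put $N=\prod N_j$. If $T=R+N$ is chained, then the conclusions of Theorem C hold.*

*Proof.* After dividing by a power of $N$ contained in $R$, we may assume that $N$ is nilpotent.

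Let $U_i$ be the member of $[R,T]$ with $\ell(U_i/R)=i$, and let $\mathfrak n_i$ be its maximal ideal. Since $R+N_j$ is a subalgebra, it equals $U_{h_j}$. Thus
$$N_j\subseteq U_i\iff h_j\le i,$$
and $T=U_g$. Define the subalgebra
$$W_i=U_i+\sum_{h_j\le i}S_j .$$
Its image in $S/N$ is $E_i$.

*Claim 1: $W_i\cap N=\mathfrak n_i$.* This is clear for $i=g$. Let $i<g$, and suppose $r+u+s\in N$ with $r\in R$, $u\in\mathfrak n_i$ and $s\in\sum_{h_j\le i}S_j$. A coordinate with $h_j>i$ shows that $r\in\mathfrak m$. Hence $s\in\sum_{h_j\le i}N_j\subseteq\mathfrak n_i$, which proves the claim. In particular, $W_i/\mathfrak n_i\cong E_i$.

*Claim 2: if $V\in[R,S]$ and $V\cap T=U_i$, then $V\subseteq W_i$.* Since $W_g=S$, we may assume $i<g$. By Lemma 1, the space $N/(\mathfrak n_i+N^2)$ has dimension exactly one over $k$. It is a module over $V/\mathfrak n_i\subseteq S/N$, which is a product of fields. Exactly one of these fields acts nontrivially, and that field must be $k$.

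Lift the idempotent of that field to an idempotent $\varepsilon\in V$, and put $\eta=1-\varepsilon$. Then
$$V=R\varepsilon+\mathfrak n_i+\eta V,\qquad \eta N=\eta\mathfrak n_i+(\eta N)^2 .$$
By (3) and nilpotence, $\eta N=\eta\mathfrak n_i\subseteq\mathfrak n_i$. So $\eta S$ is a sum of factors $S_j$ with $h_j\le i$. This gives $V\subseteq W_i$.

By the two claims, the subalgebras $V$ with $V\cap T=U_i$ are exactly the subalgebras of $W_i$ containing $\mathfrak n_i$. These correspond to the members of $[k,E_i]$. The resulting bijection $V\mapsto(i,(V+N)/N)$ preserves order. So does its inverse, because the $W_i$ increase with $i$.

If all $k_j=k$, then $E_g=k^n$ and $E_i\cong k^{n+1-d_i}$ for $i<g$. The subalgebras of $k^r$ correspond to the partitions of an $r$-element set, which gives the count. ∎

**Proof of Theorem C.** Combine (F2), Lemma 1 and Proposition 2. ∎

We record a consequence, which is a form of a reduction in [DPP] and [K].

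**Corollary 3.** *Let $(R,\mathfrak m,k)$ be local with $k$ infinite. Let $S\neq0$ have Jacobson radical $N$, with $\ell(S/R)<\infty$. Suppose that every residue field of $S$ at a maximal ideal has FIP over $k$. Then $S$ has FIP if and only if $R+N$ is chained.*

*Proof.* Necessity follows from Lemma 1. For sufficiency, apply Proposition 2 to $S/N^r$ with $r$ large. It remains to see that $S/N=\prod k_j$ has FIP over $k$.

A subalgebra of $\prod k_j$ is a product of fields, one for each block of a partition of the indices. Each of these fields is determined by its projection $F$ to one $k_j$ in the block, together with $k$-embeddings of $F$ into the other fields of the block. There are finitely many choices. ∎

## 4. Proof of Theorem A

We first solve the local problem, for an arbitrary residue field.

Let $(R,\mathfrak m,k)$ be local. Let $(T_j,N_j)$, $1\le j\le n$, be chained subintegral algebras with $\ell(\prod T_j/R)<\infty$. Let $A_j=R/I_j$ be the image of $R$ in $T_j$, and put $\mathfrak m_j=\mathfrak m/I_j$. Then $\Theta_j=\operatorname{Hom}_R(\mathfrak m_j,k)$. Write $\Lambda=\Lambda(\mathfrak m)$.

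By (2), $R\to T_j$ is seminormal exactly when $T_j=A_j$. If $T_j\ne A_j$, let $(B_j,\mathfrak b_j)$ be the successor of $A_j$ in $[R,T_j]$. Inside $\prod T_j$, put
$$T=R+\prod_jN_j,\qquad W=R+\prod_j\mathfrak m_j,\qquad Q=W/R .$$

**Proposition 4.** *$T$ is chained if and only if (a), (b) and (c) hold. If (a) holds, then $Q$ is uniserial.*

*Proof.* The case $n=1$ is trivial, so let $n\ge2$.

*Step 1: $W$ is chained if and only if (a) holds.* An $R$-linear map $\prod\mathfrak m_j\to k$ is a tuple $(v_j)\in\bigoplus\Theta_j$. It automatically kills $\prod\mathfrak m_j^2$. It kills the diagonal image of $\mathfrak m$ exactly when $\sum v_j=0$. Therefore
$$D(W)=\operatorname{Hom}_R(Q,k)=\Lambda.\tag{4}$$
So (a) is necessary, by Lemma 1.

Let $Q_j$ be the image of $\mathfrak m_j$ in $Q$, so that $Q=\sum Q_j$. For $a\in\mathfrak m$, the tuple with $j$th entry $a+I_j$ and all other entries zero lies in $R$ exactly when $a\in I_j+J_j$. Hence
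$$Q_j\cong\mathfrak m/(I_j+J_j).\tag{5}$$

Assume (a), and suppose $Q\ne0$. By (4), the finite-length module $Q$ has a unique maximal submodule. So $Q$ is cyclic and equals some $Q_j$. By (5), the Artinian local ring $R/(I_j+J_j)$ then has a principal maximal ideal. Its ideals are therefore the powers of that ideal. Thus $Q$ is uniserial, and $W$ is chained.

*Step 2: (b) is necessary.* If $T_i\ne A_i$ and $T_j\ne A_j$ with $i\ne j$, then $W+N_i$ and $W+N_j$ are incomparable subalgebras of $T$.

If $T_j=A_j$ for all $j$, then $T=W$ and we are done. So assume that (a) holds, that $T_1\ne A_1$, and that $T_j=A_j$ for $j\ge2$.

Put $K=0\times\mathfrak m_2\times\dots\times\mathfrak m_n$. This is the kernel of the projection $T\to T_1$, and $W=R+K$. Thus $[W,T]\cong[A_1,T_1]$ is a chain. The successor of $W$ in it is
$$U=R+(\mathfrak b_1\times\mathfrak m_2\times\dots\times\mathfrak m_n).$$

*Step 3: $T$ is chained if and only if $\dim D(U)=1$.* Necessity follows from Lemma 1. Conversely, suppose $\dim D(U)=1$. Then every proper subalgebra of $U$ lies in $W$.

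Let $V\in[R,T]$ with $V\not\subseteq W$. The algebra $V+K$ properly contains $W$, so it contains $U$. Since $K\subseteq U$, the modular law gives $(V\cap U)+K=U$. Hence $V\cap U\not\subseteq W$, and so $V\cap U=U$.

Thus every subalgebra of $T$ is comparable with $W$. Since $[R,W]$ and $[W,T]$ are chains, $T$ is chained.

*Step 4: $\dim D(U)=1$ if and only if (c) holds.* Consider the restriction map $D(U)\to D(W)=\Lambda$. Since $\mathfrak b_1^2\subseteq\mathfrak m_1$, its kernel is the dual of $\mathfrak b_1/\mathfrak m_1$, which has dimension one.

A functional $v_1$ on $\mathfrak m_1$ comes from a functional on the vector space $\mathfrak b_1/\mathfrak b_1^2$ exactly when $v_1(\mathfrak b_1^2)=0$. So the image of the restriction map is
$$\{(v_j)\in\Lambda:v_1(\mathfrak b_1^2)=0\}.$$
This image is zero exactly when (c) holds. ∎

**Proof of Theorem A.** Put $S=\prod S_j$. Each $S_j$ is a quotient of $S$, so it is necessary that every $f_j$ have FIP. Assume this.

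Let $\overline R_j$ be the integral closure of $R$ in $S_j$. The integral closure of $R$ in $S$ is $\prod\overline R_j$. It contains the coordinate idempotents, so
$$\Big[\prod\overline R_j,\ S\Big]\cong\prod[\overline R_j,S_j],$$
which is finite. By (F1), we may replace each $S_j$ by $\overline R_j$. This changes none of the conditions in the theorem. By (F2), we then have $\ell(S_j/R)<\infty$ for all $j$.

It follows that $S/R$ has finite length if and only if $(\prod R/I_j)/R$ does. The latter module is generated by the classes of the coordinate idempotents, and the $j$th class has annihilator $I_j+J_j$. So $\ell(S/R)<\infty$ exactly when every $R/(I_j+J_j)$ is Artinian. This is necessary for FIP by (F2), and we now assume it.

By (1), $S$ has FIP if and only if $S_P$ has FIP over $R_P$ for every maximal ideal $P$. If $R/P$ is finite, then $S_P/R_P$ is a finite set, so there is no condition at $P$.

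Suppose that $R/P$ is infinite. Localize at $P$ and discard the zero factors, which do not affect (a)–(c). If no factor remains, there is nothing to prove. Otherwise, let $N_j$ be the Jacobson radical of $S_j$.

Since $S_j$ has FIP, so do its residue fields at maximal ideals, and $T_j=R+N_j\subseteq S_j$ is chained by Lemma 1. By Corollary 3, $S$ has FIP if and only if $R+\prod N_j$ is chained. By (2) and Proposition 4, this is equivalent to (a)–(c). ∎

Corollary B follows, because a surjection has FIP and is seminormal at every $P$.

**Remark.** Theorem A also settles the case of noncommutative $R$-algebras $S_j$. By [K, Theorem 1.2], an algebra has FIP if and only if its commutator ideal is finite and its largest commutative quotient has FIP. Both constructions commute with finite products. The commutative quotients need not be faithful over $R$, so non-injective morphisms are needed here even when every $R\to S_j$ is injective.

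## 5. Rigidity and the proof of Theorem D

**Lemma 5.** *Let $(A,\mathfrak a,k)\subsetneq(T,N)$ be chained and subintegral, and let $(B,\mathfrak b)$ be the successor of $A$. Let $v\in\operatorname{Hom}_A(\mathfrak a,k)$ satisfy $v(\mathfrak b^2)\ne0$ and*
$$v(y\mathfrak a)=0\quad\text{whenever } y\in N\text{ and }y\mathfrak a\subseteq\mathfrak a.\tag{6}$$
*Then $v(x^2)\ne0$ and $v(x^3)=0$ for every $x\in\mathfrak b\setminus\mathfrak a$. Moreover, $T=B$.*

*Proof.* We have $\mathfrak b^2=\mathfrak a^2+x\mathfrak a+Ax^2\subseteq\mathfrak a$. The map $v$ kills the first two summands, so $v(x^2)\ne0$. Also $x^3\in x\mathfrak a$, so $v(x^3)=0$.

Suppose $T\ne B$. Let $(C,\mathfrak c)$ be the successor of $B$, and take $y\in\mathfrak c\setminus\mathfrak b$. Then $C=A[y]$ and $\mathfrak c^2\subseteq\mathfrak b$.

If $ya\notin\mathfrak a$ for some $a\in\mathfrak a$, then $x=ya\in\mathfrak b\setminus\mathfrak a$. But $y^2a\in\mathfrak b\mathfrak a\subseteq\mathfrak a$, so $x^2=(y^2a)a\in\mathfrak a^2$. This contradicts $v(x^2)\ne0$.

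So $y\mathfrak a\subseteq\mathfrak a$, and $\mathfrak a$ is an ideal of $C$. The three-dimensional $k$-algebra $C/\mathfrak a$ is generated by the nilpotent class of $y$. Hence $x=y^2\in\mathfrak b\setminus\mathfrak a$ and $y^3\in\mathfrak a$. Now $x^2=y\cdot y^3\in y\mathfrak a$, so $v(x^2)=0$ by (6). This is again a contradiction. ∎

### Recovering the theorem of [PP1]

Take $n\ge2$ and all $I_j=0$ in Theorem A. The Artinian condition says that $R$ is Artinian. Condition (a) reads $(n-1)\dim P/P^2\le1$. So either $R_P$ is a field, or $n=2$ and $\mathfrak a=PR_P=(t)\ne0$. Condition (b) is the first condition in §1.1.

In the field case (c) is vacuous. In the other case, suppose that $f_j$ is not seminormal at $P$. Then (6) holds, since $yt=ut$ with $u$ a unit would force $t=0$. If (c) holds, Lemma 5 gives $T_j=B_j$, $\mathfrak a=(x^2)$ and $x^3\in\mathfrak a^2=(x^4)$. Hence $x^3=0$, and the extension is special. Conversely, a special extension satisfies (c).

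### Proof of Theorem D: necessity

We may assume $n\ge2$. Use the notation of §4 with $T_j=S_j$. By Proposition 4, conditions (a)–(c) hold and $Q$ is uniserial. Put
$$e_j=\ell(Q_j),\qquad e=\ell(Q)=\max_j e_j.$$
Whenever $S_j=A_j$, we have $h_j=e_j$.

Suppose $e\ge1$, and let $(v_j)$ span $\Lambda$. By (4), $v_j\ne0$ exactly when $Q_j=Q$. Since $\sum v_j=0$, at least two indices have $e_j=e$.

Suppose $e\ge2$. The submodule of $Q$ of length two is cyclic. Its annihilator is therefore the kernel of some nonzero $w\in\operatorname{Hom}_R(\mathfrak m,k)$. If $e_j\ge2$, this submodule lies in $Q_j$ and is killed by $I_j$, so $w\in\Theta_j$. Three such indices would give $\dim\Lambda\ge2$. Hence:
$$\text{if }e\ge2,\text{ exactly two indices have }e_j\ge2,\text{ and both have }e_j=e.\tag{7}$$
This proves necessity when $S_j=A_j$ for all $j$.

Otherwise exactly one factor has $S_j\neq A_j$. Every other index has $h_j=e_j\le e<g$, so the exceptional index is $1$. If $e\le1$, then $h_2\le1$ and we are done.

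Let $e\ge2$. By (c) we have $v_1\ne0$, so $e_1=e$. By (7), $h_2=e$ and $h_3\le1$. It remains to prove that $e=2$ and $g=3$.

Write $v=v_1$, $\mathfrak a=\mathfrak m_1$ and $\overline A=R/(I_1+J_1)$. Since $v=-\sum_{j\ge2}v_j$, it kills $J_1$, so it is a tangent vector of $\overline A$. By (5), the maximal ideal of $\overline A$ is principal of length $e$. It is generated by any $t\in\mathfrak a$ with $v(t)=1$.

For $a,b\in\mathfrak a$, the class of $ab$ in the one-dimensional space $t^2\overline A/t^3\overline A$ is $v(a)v(b)t^2$. Let $y\in N_1$ satisfy $y\mathfrak a\subseteq\mathfrak a$. The identity $(ya)t=a(yt)$ then gives
$$v(ya)=v(a)\,v(yt)\qquad(a\in\mathfrak a).$$
Thus $v(y^rt)=v(yt)^r$ for all $r$. For large $r$ we have $y^r\in\mathfrak a$, so the left side vanishes. Hence $v(yt)=0$, and (6) holds.

Lemma 5 now gives $S_1=B_1$, so $g=e+1$. It also gives an element $x$ such that $x^2$ generates $t\overline A$ and $x^3$ maps into $t^2\overline A$. From $(x^2)^3=(x^3)^2$ we get $t^3\in t^4\overline A$. So $t^3=0$ in $\overline A$. Thus $e=2$ and $g=3$.

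### Proof of Theorem D: existence

We start with three families of $k$-algebras.

- The sequence $(g)$ comes from $k[[t^2,t^{2g+1}]]\subseteq k[[t]]$, whose quotient module is uniserial of length $g$.
- The sequence $(g,g)$ comes from $R\subseteq R^2$ with $R=k[t]/(t^{g+1})$, by Corollary B and (5).
- The sequence $(3,2)$ comes from the normalization of $k[[X,Y]]/\big((Y^2-X^3)Y\big)$. Here $\Theta_1$ is the plane, $\Theta_2$ is a line, and $\mathfrak b_1^2=\mathfrak m_1$. So Theorem A gives FIP. We have $h_2=e=\ell\big((X,Y)/(Y,X^3)\big)=2$ and $g=e+1$.

Adding a factor $k$ appends a $0$ to the sequence. It remains to append a $1$ to a $k$-algebra example $R\subseteq S$ with $g\ge1$.

Use the chain $(U_i,\mathfrak n_i)$ of §3, and choose $0\ne\lambda\in D(U_1)$. Then $\ker\lambda=\mathfrak m$. Inside $S'=S\times k[\epsilon]/(\epsilon^2)$, put
$$R'=k+\{(a,\lambda(a)\epsilon):a\in\mathfrak n_1\},\qquad U_i'=k+(\mathfrak n_i\times k\epsilon)\quad(1\le i\le g).$$
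Then $R'\cong U_1$ is a local ring of colength one in $U_1'$.

Let $i\ge2$, and let $\mu\in D(U_i')$, computed over $R'$. Since $\mathfrak m\times0\subseteq R'$, the map $a\mapsto\mu(a,0)$ belongs to $D(U_i)$. It therefore kills $\mathfrak n_{i-1}\supseteq\mathfrak n_1$. As $\mu$ kills every $(a,\lambda(a)\epsilon)$ with $a\in\mathfrak n_1$, it also kills $(0,\epsilon)$.

So $U'_{i-1}$ is the only maximal subalgebra of $U_i'$. Hence $U_g'$ is chained, and $S'$ has FIP over $R'$ by Corollary 3.

Finally, $N_j\times0\subseteq U_i'$ if and only if $N_j\subseteq\mathfrak n_i$, and $N_j\times0\subseteq R'$ if and only if $N_j\subseteq\mathfrak m$. So the old values $h_j$ are unchanged, and the new factor has value $1$. ∎

Theorem C, (5) and (7) also give a closed count in the setting of Corollary B.

**Corollary 6.** *Let $(R,\mathfrak m)$ be local with infinite residue field. Let $I_1,\dots,I_n$, $n\ge2$, be proper ideals such that $\prod R/I_j$ has FIP. Put*
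$$g=\max_j\ell\big(\mathfrak m/(I_j+J_j)\big),\qquad d=\#\{j:I_j+J_j\ne\mathfrak m\}.$$
*The number of subalgebras is $\beta_n$ if $g=0$. If $g\ge1$, it is*
$$\beta_n+\beta_{n+1-d}+(g-1)\beta_{n-1}.$$

## 6. Proof of Theorem E

If $T/R$ is uniserial of finite length, then $T$ has FIP. Conversely, suppose that $T$ has FIP, so that $T$ is chained.

Let $U\in[R,T]$. If $U/R$ is cyclic, say $U=R+Rz$, then every intermediate module has the form $R+Iz$ for an ideal $I$, and is a ring. This is Gilbert's observation [PP1, Proposition 1.4]. So $U/R$ is then uniserial. It therefore suffices to show that $\ell(T/R)\le4$ whenever $T/R$ is not cyclic.

For $U\ne R$, write $U^-$ for its predecessor in the chain. Any $x\in\mathfrak n_U\setminus U^-$ generates $U$ as an algebra, so $U/\mathfrak mU\cong k[X]/(X^d)$ for some $d$. We have $d\le3$, since otherwise the subalgebras generated by $X^2$ and by $X^3$ would be incomparable.

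By Nakayama's lemma, $U/R$ is noncyclic exactly when $d=3$. Call such a $U$ *cubic*. For a cubic $U$ and every $x$ as above,
$$U^{--}=R+\mathfrak mU,\qquad x^2\in U^-\setminus U^{--}.\tag{8}$$

*Claim 1: if $U$ is cubic, then $U^{--}$ is not.* The maximal ideal of $U^{--}$ is $\mathfrak mU$, and its square lies in $\mathfrak mU^{--}$. So $U^{--}/\mathfrak mU^{--}$ is not isomorphic to $k[X]/(X^3)$.

*Claim 2: if $U$ is cubic and $U^-$ is not, then $\ell(U/R)\le3$.* The module $M=U^-/R$ is cyclic, hence uniserial. By (8), it is generated by $x^2$. Its maximal submodule $U^{--}/R=\mathfrak mM$ is generated by $tx^2$ for some $t\in\mathfrak m$. In particular $\mathfrak mM=tM$.

Since $tx\in U^{--}$, there is $u\in R$ with $t(x-ux^2)\in R$. Put $x'=x-ux^2$, which also lies in $\mathfrak n_U\setminus U^-$. By (8), $x'^2$ generates $M$. But $t^2x'^2=(tx')^2\in R$. So $\mathfrak m^2M=t^2M=0$, and $\ell(M)\le2$. This proves the claim.

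Now let $T$ be cubic. If $T^-$ is not cubic, Claim 2 gives $\ell(T/R)\le3$. If $T^-$ is cubic, then $T^{--}$ is not, by Claim 1. Claim 2 applied to $T^-$ then gives $\ell(T/R)\le4$.

For sharpness, consider $k[[t^3,t^5]]\subset k[[t]]$. It has colength $4$ and is cubic. It has FIP by the next section, which does not use Theorem E. ∎

## 7. Curve singularities

Let $k$ be algebraically closed. Let $R$ be a complete reduced Noetherian local $k$-algebra of dimension one with residue field $k$. Its *branches* are the rings $A_j=R/I_j$, where the $I_j$ are the minimal primes. The normalization of $R$ is the product of the morphisms $R\to k[[t_j]]$ that normalize the branches. These are non-injective as soon as there are two branches.

**Corollary 7.** *There are finitely many rings between $R$ and its normalization if and only if $\dim\Lambda(\mathfrak m)\le1$ and one of the following holds.*

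1. *All branches are smooth.*
2. *Exactly one branch, say $A_1$, is singular, and its value semigroup is in the table below. Moreover, for every nonzero $(v_j)\in\Lambda(\mathfrak m)$, the map $v_1$ is nonzero on some element of $A_1$ of order at least $c$.*

| Semigroup of $A_1$ | $c$ |
|---|---|
| $\langle2,3\rangle$ | $2$ |
| $\langle2,2g+1\rangle$ with $g\ge2$, or $\langle3,4,5\rangle$ | $4$ |
| $\langle3,4\rangle$, $\langle3,5,7\rangle$ or $\langle3,5\rangle$ | $6$ |

*The number of these rings is then given by Theorem C.*

*Proof.* The rings $R/(I_j+J_j)$ are Artinian. By (2), a branch is seminormal in its normalization exactly when it is smooth. By Theorem A, it remains to decide when a singular branch $A\subset k[[t]]$ has FIP, and to compute $\mathfrak b^2$. Put $F_r=t^rk[[t]]$.

Suppose $A$ contains an element $z$ of order $2$. Then $k[[t]]/A$ is a cyclic $k[[z]]$-module of finite length, so FIP holds.

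Suppose $A$ has multiplicity at least $4$. Then $\dim D(k+F_2)=2$, so FIP fails.

Suppose $A$ has multiplicity $3$. If neither $4$ nor $5$ is a value of $A$, then $\dim D(k+F_3)=2$, so FIP fails. Otherwise the semigroup is one of the four of multiplicity $3$ in the table. Consider
$$k[[t]]\supset k+F_2\supset k+F_3\supseteq A+F_6\supseteq A .$$
Each step has colength at most one, and each of the first three steps has the form $U\supseteq A+\mathfrak n_U^2$. By Lemma 1 these are all the subalgebras, so FIP holds.

The successor $B$ of $A$ has the following semigroup:

- $\langle2,2g-1\rangle$, if $A$ has semigroup $\langle2,2g+1\rangle$;
- $\langle2,3\rangle$, if $A$ has $\langle3,4,5\rangle$;
- $\langle3,4,5\rangle$, if $A$ has $\langle3,4\rangle$ or $\langle3,5,7\rangle$;
- $\langle3,5,7\rangle$, if $A$ has $\langle3,5\rangle$.

In each case, the sums of two nonzero values of $B$ are exactly the values of $A$ that are at least $c$. Since $F_r\subseteq\mathfrak b^2\subseteq A\cap F_c$ for large $r$, it follows that $\mathfrak b^2=A\cap F_c$. So the condition on $v_1$ is condition (c) of Theorem A. ∎

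For complex plane curves this gives exactly the ADE singularities, in line with the theory of finite Cohen–Macaulay type [GK], [F]. In higher embedding dimension the list contains singularities of every multiplicity. For example, $n\ge3$ general lines through the origin of $\mathbb A^{n-1}$ have all $h_j=1$. There are therefore exactly $\beta_n+1$ rings between their completed local ring and its normalization.
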